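# A separable Banach space without Chebyshev subspaces, and a large Chebyshev subspace of C[0,1]

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, over the real and the complex field, an infinite-dimensional separable Banach space whose only Chebyshev subspaces are {0} and the whole space. This settles the separable case left open by Garkavi's nonseparable example of 1964. In the opposite direction, we show that the C\*-algebra C[0,1] has a Chebyshev subspace of infinite dimension and infinite codimension.

## 1. Introduction

A closed subspace $Y$ of a Banach space $X$ is *proximinal* if every point of $X$ has a nearest point in $Y$. It is *Chebyshev* if every point has exactly one. It is *nontrivial* if $\{0\}\ne Y\ne X$.

Following work of Robertson, Yost and Pedersen on operator algebras [R, RY, Pe], Jamjoom, Peralta, Siddiqui and Tahlawi [J1] determined the Chebyshev lines of a JBW\*-triple. They also showed that Chebyshev subtriples are scarce: a proper one has rank at most two, and so is reflexive. The sequel [J2] extends this to all JB\*-triples. The general results in this line of work concern subspaces that are finite-dimensional or closed under a product. We answer two basic questions about arbitrary closed subspaces.

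### Must a separable Banach space have a nontrivial Chebyshev subspace?

The best previous results are the following; see [S] for background.

- Garkavi [G1] constructed a *nonseparable* Banach space with no nontrivial Chebyshev subspace.
- The space $c_0$ has no proper infinite-dimensional Chebyshev subspace [G1], but it has Chebyshev lines.
- Real $L_1[0,1]$ has no nontrivial Chebyshev subspace of finite dimension or finite codimension (Krein, Phelps; see [P1]). However, the functions supported in $[0,\frac12]$ form a Chebyshev subspace.
- Ørno [O] constructed a separable reflexive space with no nonzero finite-dimensional Chebyshev subspace. Like every reflexive space, it has Chebyshev hyperplanes.

To my knowledge the separable question has remained open. The answer is negative.

**Theorem A.** *Over $\mathbb R$ and over $\mathbb C$ there is an infinite-dimensional Banach space $X$, with an unconditional basis and a separable dual, that has no nontrivial Chebyshev subspace. More precisely, let $Y$ be a nontrivial closed subspace of $X$.*

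1. *If $Y$ is finite-dimensional, some point has more than one nearest point in $Y$.*
2. *If $Y$ is infinite-dimensional and proximinal, every point outside $Y$ has more than one nearest point in $Y$.*

### Can a separable $C(K)$ have a Chebyshev subspace of infinite dimension and codimension?

The finite-dimensional Chebyshev subspaces of $C(K)$ are described by Haar's theorem. Those of finite codimension were studied by Phelps [P2] and Garkavi [G2], and in the complex case by Vlasov [V]. For work on existence of best approximations in the remaining case, see Ustinov [U]. The natural candidate, the disc algebra in $C(\mathbb T)$, has uniqueness of best approximation but not existence. I know of no earlier example with $K$ compact and metrizable.

**Theorem B.**

1. *The complex space $C[0,1]$ has a Chebyshev subspace isomorphic to $c_0$. It has infinite dimension and infinite codimension.*
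2. *Let $K$ be the disjoint union of $\mathbb N\cup\{\infty\}$ and an infinite compact subset of $\mathbb R$. Over either field, $C(K)$ has a Chebyshev subspace of infinite dimension and infinite codimension. In particular, so does $c\oplus_\infty c$.*

Thus the reflexivity found in [J1, J2] fails for general subspaces, even in separable commutative C\*-algebras. I do not settle the case of the *real* space $C[0,1]$.

### Methods and credit

Propositions 9 and 10 of [J1] use the fact that a Chebyshev subspace cannot contain a direction in which the norm is locally constant at an error of best approximation. Our Lemma 1 shows that, in a separable space, it cannot even contain a $c_0$-sequence that *approaches* a subspace of such directions. This handles all infinite-dimensional subspaces at once, while leaving us free to alter the norm on a Hilbert quotient.

On that quotient we use Lyapunov's convexity theorem, as in the work of Krein, Phelps and Ørno. That a $c_0$-saturated space, and even a polyhedral space, can have a Hilbert quotient is due to Leung [L] and Gasparis [Ga]. We give a short construction with exactly the properties needed.

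Besides elementary functional analysis, we use three classical results.

- **Phillips's lemma** [D, Ch. VII]. If $(g_k)$ is weak\* null in $\ell_\infty^*$, then $\sum_j|g_k(e_j)|\to0$, where $e_j$ are the unit vectors.
- **A consequence of Lyapunov's theorem.** For finitely many integrable functions $f_i$ on $[0,1]$, there is a measurable $s:[0,1]\to\{-1,1\}$ with $\int sf_i=0$ for all $i$.
- **James's theorem** [LT, Theorem 1.c.9]. A space with an unconditional basis and no copy of $\ell_1$ has a separable dual.

## 2. An obstruction to uniqueness

Call a sequence $(y_k)$ *unconditionally bounded* if
$$\sup\Big\{\Big\|\sum_{k\le n}a_ky_k\Big\|:\ n\ge1,\ a_k\in[-1,1]\Big\}<\infty .$$
Then $\sum_k|f(y_k)|<\infty$ for every bounded functional $f$, so the sequence is weakly null.

**Lemma 1.** *Let $Y$ be a proximinal subspace of a separable Banach space $X$, and let $\|x\|=\operatorname{dist}(x,Y)=1$. Suppose that there are a subspace $J\subset X$, a number $\delta>0$ and an unconditionally bounded sequence $(y_k)$ in $Y$ such that*

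- *$\|x+v\|\le1$ for all $v\in J$ with $\|v\|\le\delta$;*
- *$\inf_k\|y_k\|>0$ and $\operatorname{dist}(y_k,J)\to0$.*

*Then $x$ has more than one nearest point in $Y$.*

*Proof.* We may regard $X$ as a real space. Suppose that $0$ is the only nearest point to $x$.

After passing to a subsequence and multiplying it by a small constant, we can choose $v_k\in J$ such that
$$\sum_k\|v_k-y_k\|<\infty,\qquad \inf_k\|v_k\|>0,\qquad \Big\|\sum_{k\le n}a_kv_k\Big\|\le\delta\quad\text{whenever all }|a_k|\le1 .$$
For $a$ in the closed unit ball of $\ell_\infty$, put
$$x_a=x+\sum_k a_k(v_k-y_k),\qquad R(a)=\{r\in x_a+Y:\|r\|\le1\}.$$
The $n$th partial sum defining $x_a$ is congruent modulo $Y$ to $x+\sum_{k\le n}a_kv_k$, which has norm at most $1$. Hence $\operatorname{dist}(x_a,Y)\le1$. Since $Y$ is proximinal, $R(a)\ne\emptyset$.

By assumption, $R(0)=\{x\}$. Also
$$tR(a)+(1-t)R(b)\subset R(ta+(1-t)b)\qquad(0\le t\le1).\tag{1}$$
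Fix $r'\in R(-a)$. By (1), every $r\in R(a)$ satisfies $(r+r')/2=x$. So $R(a)$ consists of a single point $r(a)$, and (1) says that $r$ is affine.

Therefore $a\mapsto r(a)-x$ extends to a linear operator $T:\ell_\infty\to X$ with $\|T\|\le2$. Since $x+v_k\in R(e_k)$, we have $Te_k=v_k$.

Choose norm-one functionals $f_k$ with $f_k(v_k)=\|v_k\|$. As $X$ is separable, a subsequence $(f_{k_l})$ converges weak\* to some $f$. Phillips's lemma, applied to $(f_{k_l}-f)\circ T$, gives $(f_{k_l}-f)(v_{k_l})\to0$. But $(v_k)$ is weakly null, so $\|v_{k_l}\|\to0$. This is a contradiction. ∎

## 3. A space with a flat norm and a Hilbert quotient

**Proposition 2.** *Over either field, there are a Banach space $E$ with an unconditional basis and a bounded operator $Q:E\to L_2[0,1]$ with the following properties.*

*(a) Every $g\in L_2$ equals $Qu$ for some $u$ with $\|u\|_E\le3\|g\|_2$.*

*(b) If $\|x\|_E\le1$, there are a closed finite-codimensional subspace $F$ and $\delta>0$ such that $\|x+v\|_E\le1$ for all $v\in F$ with $\|v\|_E\le\delta$.*

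*(c) Every infinite-dimensional closed subspace contains a normalized unconditionally bounded sequence.*

*Proof.* Let $\Gamma=\{(n,k):n\ge1,\ k\ge0\}$, with weights $w_{(n,k)}=4^{-k}$. Write $w(G)=\sum_{\gamma\in G}w_\gamma$. For $j\ge0$ let
$$B_j=\Big\{u\in c_0(\Gamma):\ \sum_\gamma w_\gamma\big(|u_\gamma|-4^{-j}\big)_+\le2^j\Big\}.$$
This set is closed and absolutely convex, and it contains the ball of radius $4^{-j}$. Its Minkowski functional $p_j$ is therefore a continuous seminorm with $B_j=\{p_j\le1\}$. Moreover,
$$p_j(u)\le4^j\|u\|_\infty,\qquad p_j(u)\le2^{-j}\sum_\gamma w_\gamma|u_\gamma|.\tag{2}$$
Put
$$\|u\|_E=\max\Big\{\|u\|_\infty,\ \sup_j p_j(u)\Big\}.$$
The vectors in $c_0(\Gamma)$ for which this is finite form a Banach space. Let $E$ be the closure in it of the finitely supported vectors. The norm is monotone in $|u|$, so the unit vectors form an unconditional basis of $E$. By (2) and density,
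$$\lim_{j\to\infty}p_j(u)=0\qquad(u\in E).\tag{3}$$

*The operator.* Identify $L_2[0,1]$ isometrically with $\ell_2$ and define
$$(Qu)_n=\sum_{k\ge0}2^{-k}u_{(n,k)} .$$
A sum of distinct numbers of the form $2^{-k}$ is at most twice its largest term. Hence $\|Q1_G\|_2^2\le4w(G)$ for every finite $G\subset\Gamma$.

Let $\|u\|_E\le1$ and $G_j=\{\gamma:|u_\gamma|>2\cdot4^{-j}\}$. Then $G_0=\emptyset$, and $u\in B_j$ gives $w(G_j)\le8^j$. Considering the first $j$ for which a given point belongs to $G_j$, we see that $|u|\le\sum_{j\ge1}8\cdot4^{-j}1_{G_j}$. Thus
$$\|Qu\|_2\le16\sum_{j\ge1}4^{-j}8^{j/2}=16\sum_{j\ge1}2^{-j/2},$$
and $Q$ is bounded.

*(a)* Let $g\in\ell_2$ be finitely supported, with $\|g\|_2\le\frac12$. For each $n$ with $g_n\ne0$, choose $k(n)$ with $2^{-k(n)-1}<|g_n|\le2^{-k(n)}$. Set $u_{(n,k(n))}=2^{k(n)}g_n$, and let all other coordinates be zero. Then $Qu=g$, $\|u\|_\infty\le1$ and
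$$\sum_\gamma w_\gamma|u_\gamma|\le4\|g\|_2^2\le1 .$$
By (2), $\|u\|_E\le1$. So every finitely supported $g$ has a preimage of norm at most $2\|g\|_2$. An arbitrary $g$ is the sum of a series of finitely supported vectors whose norms add up to at most $\frac32\|g\|_2$. This proves (a).

*(b)* By (3), choose $m$ such that $p_j(x)\le\frac12$ for $j>m$. Let $\delta=\frac12\,4^{-m}$. The set $A=\{\gamma:|x_\gamma|>\delta\}$ is finite. Let $F$ consist of the vectors vanishing on $A$.

Take $v\in F$ with $\|v\|_E\le\delta$. On $A$ the vectors $x$ and $x+v$ agree. Off $A$ both have modulus at most $4^{-m}$. Hence $\|x+v\|_\infty\le1$, and for $j\le m$ the sum defining $B_j$ is the same for $x+v$ as for $x$. For $j>m$ we have $p_j(x+v)\le\frac12+\delta\le1$. Thus $\|x+v\|_E\le1$.

*(c)* We use the following observation. If $f_k\in c_0(I)$, $0\le f_k\le1$ and $f_k\to0$ pointwise, then some subsequence satisfies $\sum_lf_{k_l}\le2$ pointwise. Indeed, choose it inductively so that the finite sets $\{f_{k_l}>2^{-l}\}$, $l\ge1$, are disjoint.

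Let $Y\subset E$ be infinite-dimensional. Suppose first that $\|\cdot\|_E$ and $\|\cdot\|_\infty$ are equivalent on $Y$. Enumerate $\Gamma$ and choose normalized $y_k\in Y$ vanishing at its first $k$ points. The observation, applied to $|y_k|$, gives the required subsequence.

Otherwise, choose normalized $y_k\in Y$ with $\|y_k\|_\infty\le2^{-k}$. By (2) and (3), the observation applies to $f_k(j)=p_j(y_k)$. It gives a subsequence with $\sum_lp_j(y_{k_l})\le2$ for every $j$. Since also $\sum_l\|y_{k_l}\|_\infty\le1$, this subsequence is unconditionally bounded. ∎

## 4. Proof of Theorem A

Let $X$ be the space $E$ with the equivalent norm
$$\|u\|=\max\big\{\|u\|_E,\ 7\,\|Qu\|_{L_1[0,1]}\big\}.$$
By (c) and the Schur property of $\ell_1$, the space $X$ contains no copy of $\ell_1$. By James's theorem its dual is separable.

**Finite-dimensional subspaces.** Let $0<\dim Y<\infty$. Choose $y\in Y\setminus\{0\}$ with $\|y\|_E\le1$ and $\|Qy\|_2\le1$. Write $Qy=\omega|Qy|$, with $\omega$ measurable and $|\omega|=1$. By Lyapunov's theorem there is a measurable $s:[0,1]\to\{-1,1\}$ such that the functional
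$$\varphi(u)=7\int_0^1s\,\bar\omega\,Qu$$
vanishes on $Y$. Clearly $\|\varphi\|\le1$.

By (a), there is $x$ with $Qx=s\omega(1+|Qy|)$ and $\|x\|_E\le6$. Both functions
$$s\bar\omega\,Qx=1+|Qy|,\qquad s\bar\omega\,Q(x-y)=1+(1-s)|Qy|$$
are at least $1$. Therefore
$$7\|Q(x-y)\|_1=\varphi(x-y)=\varphi(x)=7\|Qx\|_1\ge7 .$$
Since $\|x\|_E$ and $\|x-y\|_E$ are at most $7$, it follows that
$$\|x\|=\|x-y\|=\varphi(x)\le\operatorname{dist}(x,Y).$$
So $0$ and $y$ are both nearest points to $x$.

**Infinite-dimensional subspaces.** Let $Y$ be infinite-dimensional and proximinal, and let $x\notin Y$. After subtracting a nearest point and rescaling, we may assume that $\|x\|=\operatorname{dist}(x,Y)=1$.

Take $F$ and $\delta$ from (b), and put $J=F\cap\ker Q$. Then $\|x+v\|\le1$ for all $v\in J$ with $\|v\|\le\delta$.

Take $(y_k)$ in $Y$ from (c). The parallelogram law gives
$$\sum_{k\le n}\|Qy_k\|_2^2=2^{-n}\sum_{\epsilon\in\{-1,1\}^n}\Big\|Q\sum_{k\le n}\epsilon_ky_k\Big\|_2^2 .$$
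The right side is bounded in $n$, so $Qy_k\to0$. Let $\pi:X\to X/F$ be the quotient map. Since $(y_k)$ is weakly null and $X/F$ is finite-dimensional, $\pi y_k\to0$ too.

The operator $(Q,\pi):X\to L_2\oplus X/F$ has kernel $J$. Because $Q$ is onto, its range has finite codimension, and is therefore closed. By the open mapping theorem,
$$\operatorname{dist}(y_k,J)\le C\big(\|Qy_k\|_2+\|\pi y_k\|\big)\longrightarrow0 .$$
Lemma 1 now shows that $x$ has more than one nearest point in $Y$. ∎

## 5. Chebyshev subspaces of $C(K)$: two lemmas and a first example

In both parts of Theorem B, compactness produces a best approximation that might be discontinuous at one point. We design the subspace so that the moments of the dual extremal measure force continuity there.

**Lemma 3.** *Let $K$ be a compact metric space, $t_0\in K$, $Y$ a subspace of $C(K)$, and $\operatorname{dist}(x,Y)=1$. By Hahn–Banach, choose a measure $\mu$ annihilating $Y$ with $\|\mu\|=\int x\,d\mu=1$.*

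*Suppose that $y_k\in Y$, that $\|x-y_k\|\to1$, and that $x-y_k$ converges pointwise on $K\setminus\{t_0\}$ to a continuous function $z$. Then $|z|\le1$ and $d\mu=\bar z\,d|\mu|$ on $K\setminus\{t_0\}$, and $|z|=1$ on $\operatorname{supp}\mu\setminus\{t_0\}$. Moreover, any two nearest points to $x$ in $Y$ agree on $\operatorname{supp}\mu\setminus\{t_0\}$.*

*Proof.* Write $d\mu=\sigma\,d|\mu|$ with $|\sigma|=1$. Then
$$\int|\sigma(x-y_k)-1|^2\,d|\mu|\le\|x-y_k\|^2-1\longrightarrow0 .$$
Thus $\sigma z=1$ almost everywhere off $t_0$, and continuity of $z$ gives the assertions about $z$. For the last statement, apply this to constant sequences $(y_k)$. ∎

**Lemma 4.** *Let $\nu\ne0$ be a finite positive measure on $(0,1]$, and let $z$ be continuous and unimodular on its support in $(0,1]$. Put $m(\lambda)=\int t^\lambda\,\bar z\,d\nu$. Then $m(\lambda)\ne0$ for large $\lambda$, and $m(\lambda)/|m(\lambda)|$ converges as $\lambda\to\infty$. Also $|m(\sqrt{n+1})|/|m(\sqrt n)|\to1$.*

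*Proof.* Let $\tau=\max\operatorname{supp}\nu$ and $N(\lambda)=\int t^\lambda d\nu$. The probability measures $t^\lambda d\nu/N(\lambda)$ concentrate at $\tau$. Indeed, for $0<\alpha<\beta<\tau$, their mass on $(0,\alpha]$ is at most $(\alpha/\beta)^\lambda\|\nu\|/\nu([\beta,\tau])$. Hence $m(\lambda)/N(\lambda)\to\overline{z(\tau)}$.

The functions $t^{\sqrt{n+1}-\sqrt n}$ are bounded by $1$ and tend to $1$ uniformly on $[\tau/2,\tau]$. Hence $N(\sqrt{n+1})/N(\sqrt n)\to1$. ∎

**Proof of Theorem B(2).** We may write $C(K)=c\oplus_\infty C(B)$, with $B\subset[\frac14,\frac12]$ infinite and compact. For $\xi\in\ell_\infty$ define $P\xi\in C(B)$ by $(P\xi)(t)=\sum_n\xi_nt^n$. Let
$$Y=\{(\xi,P\xi):\xi\in c\}.$$
Then $Y$ is isomorphic to $c$, and $C(K)/Y$ is isomorphic to $C(B)$.

*Existence.* Let $x=(f,g)$ have distance $1$ from $Y$. Choose a minimizing sequence $(\xi^k,P\xi^k)$ such that the bounded sequence $(\xi^k)$ converges coordinatewise to some $\xi\in\ell_\infty$. Lemma 3 applies with $t_0=\infty$ and $z=(f-\xi,\ g-P\xi)$. Since $\mu$ annihilates $Y$,
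$$\mu(\{n\})=-\int_Bt^n\,d\mu\qquad(n\in\mathbb N).\tag{4}$$
If $\mu|_B=0$, then $\mu$ would be concentrated at $\infty$, and could not annihilate $(\mathbf 1,P\mathbf 1)$. So $\mu|_B\ne0$.

By Lemma 4 and (4), $\mu(\{n\})$ is eventually nonzero and its phase converges. By Lemma 3, that phase is $\overline{f_n-\xi_n}$. Hence $\xi\in c$, and $(\xi,P\xi)$ is a nearest point.

*Uniqueness.* Suppose that $(\xi',P\xi')\ne0$ is the difference of two nearest points. By Lemma 3, $\xi'$ is supported in the finite set $D=\{n:\mu(\{n\})=0\}$, and $P\xi'$ vanishes on $\operatorname{supp}(\mu|_B)$.

By Descartes' rule of signs, a nonzero combination of the monomials $t^n$, $n\in D$, has fewer than $|D|$ positive zeros. Equivalently, these monomials interpolate arbitrary data at any $|D|$ positive points. Thus $\mu|_B$ is supported on fewer than $|D|$ points. By (4) it annihilates these monomials, so it is zero. This is a contradiction. ∎

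## 6. Proof of Theorem B(1)

Scalars are now complex.

### The subspace

For $n\ge1$ let $I_n=[2\cdot4^{-n},\,4\cdot4^{-n}]$. Let $e_n\in C[0,1]$ equal $1$ on $I_n$, vanish at $0$ and on every other $I_m$, and be affine on the gaps between these intervals. Then $\sum_ne_n=1$ on $(0,1]$.

Choose continuous functions $h_{n1},\dots,h_{n4}:[0,1]\to[0,1]$ with disjoint supports in the interior of $I_n$, and points $t_{nj}$ with $h_{nj}(t_{nj})=1$. Put $h_{n0}=e_n-\sum_{j=1}^4h_{nj}$, and let $t_{n0}$ be an endpoint of $I_n$. The functions $h_{nj}$, for $n\ge1$ and $0\le j\le4$, form a locally finite partition of unity on $(0,1]$.

Let $W$ be the space of bounded sequences $u=(a_n,b_n,c_n)_{n\ge1}$, normed by the supremum of the moduli of all coordinates. Let $U$ be the closed subspace on which $(a_n)$ converges and $b_n,c_n\to0$. It is isomorphic to $c_0$. For $u\in W$ define
$$S_nu=a_ne_n+b_n(h_{n1}+ih_{n2})+c_n(h_{n3}+ih_{n4}),\qquad Su=\sum_nS_nu\quad\text{on }(0,1].$$
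The values of $Su$ at $t_{n0},\dots,t_{n4}$ are
$$a_n,\quad a_n+b_n,\quad a_n+ib_n,\quad a_n+c_n,\quad a_n+ic_n,$$
and
$$S_nu=\sum_{j=0}^4(Su)(t_{nj})\,h_{nj}.\tag{5}$$
Hence $\frac12\|u\|\le\|Su\|_\infty\le2\|u\|$, and $Su$ has a limit at $0$ if and only if $u\in U$. Denote the average of the five values by
$$\psi_n(u)=a_n+\tfrac{1+i}5(b_n+c_n).$$

Choose a sequence $(f_n)$ of coordinate functionals on $W$ in which every coordinate functional occurs infinitely often, and in which $f_n$ is one of $a_m,b_m,c_m$ with $m\le n$. With $\eta=\frac1{10}$, define
$$Tu=Su+\eta\sum_n2^{-n}f_n(u)\,h_{n4}-\eta\sum_nn^{-2}\psi_n(u)\,t^{\sqrt n}.\tag{6}$$
The last series will give existence of nearest points, and the preceding one will give uniqueness.

Both series converge uniformly on $[0,1]$ and vanish at $0$. Also
$$\|Tu-Su\|_\infty\le\eta\,(1+\pi^2/3)\,\|u\|\le0.43\,\|u\|.$$
Therefore $T$ embeds $U$ isomorphically in $C[0,1]$, where we set $(Tu)(0)=\lim a_n$. Put $Y=T(U)$. Since $Y^*$ is separable and $C[0,1]^*$ is not, $Y$ has infinite codimension.

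Fix $x\in C[0,1]$ with $\operatorname{dist}(x,Y)=1$. We show that $x$ has exactly one nearest point in $Y$.

### Step 1: the extremal measure

Choose a minimizing sequence $Tu^k$ such that the bounded sequence $(u^k)$ converges coordinatewise to some $u=(a_n,b_n,c_n)\in W$. Then $Tu^k\to Tu$ pointwise on $(0,1]$. Apply Lemma 3 with $t_0=0$ and $z=x-Tu$. The measure $\mu$ is not concentrated at $0$, because some element of $Y$ is nonzero there.

Put
$$\varepsilon_n=\eta\,n^{-2}\int t^{\sqrt n}\,d\mu,\qquad r_n=|\varepsilon_n|.$$
By Lemma 4, $r_n>0$ for large $n$, and there is a unimodular $\theta$ such that
$$\varepsilon_n/r_n\to\theta,\qquad r_{n+1}/r_n\to1.\tag{7}$$
In particular, $2^{-n}=o(r_n)$.

For $v\in W$, let $v^{(n)}\in U$ be obtained by keeping only the $n$th triple of coordinates. We have $\int Tv^{(n)}d\mu=0$, and $f_m(v^{(n)})=0$ for $m<n$. So for every fixed $v\in W$,
$$\int S_nv\,d\mu=\varepsilon_n\psi_n(v)+O(2^{-n})=r_n\big(\theta\psi_n(v)+o(1)\big).\tag{8}$$
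For large $n$ put $R_n=r_n^{-1}\int e_n\,d|\mu|$. Then $R_n=o(2^n)$. Applying (8) to the constant sequence $(1,0,0)$ gives
$$R_n\ge1-o(1).\tag{9}$$

### Step 2: existence

We must show that $u\in U$. Let $v=(x(0)-a_n,\,-b_n,\,-c_n)_n$. Then $Sv=x(0)-Su$, so
$$z(t)-(Sv)(t)\to0\qquad(t\to0).\tag{10}$$
Since $|z|\le1$, the numbers $\zeta_{nj}=(Sv)(t_{nj})$ satisfy $|\zeta_{nj}|\le1+o(1)$.

By (5), uniformly on $\operatorname{supp}e_n$,
$$|Sv-S_nv|\le(1+o(1))(1-e_n).$$
On $\operatorname{supp}e_n\cap\operatorname{supp}\mu$ we have $|z|=1$, so (10) gives $\operatorname{Re}(\bar z\,Sv)=1+o(1)$ uniformly. On that set, therefore,
$$\operatorname{Re}(\bar z\,S_nv)\ge e_n-o(1).$$
Integrate this over $\operatorname{supp}e_n$ with respect to $|\mu|$, noting that $e_{n-1}+e_n+e_{n+1}=1$ there. Using $d\mu=\bar z\,d|\mu|$, (7) and (8), we obtain
$$R_n\le\operatorname{Re}\big(\theta\psi_n(v)\big)+o(1)\,(1+R_{n-1}+R_n+R_{n+1}).\tag{11}$$

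We claim that $(R_n)$ is bounded. Since $|\psi_n(v)|\le1+o(1)$, (11) implies that for all large $n$,
$$R_n\le2+\tfrac14\max\{R_{n-1},R_{n+1}\}.$$
If $(R_n)$ were unbounded, there would be arbitrarily large $n$ with $R_n\ge\max\{8,R_{n-1}\}$. For such $n$, the last inequality forces $R_{n+1}\ge4(R_n-2)\ge3R_n$. The same reasoning then applies at $n+1$, and so on. This contradicts $R_n=o(2^n)$ and proves the claim.

Now (9) and (11) give
$$1-o(1)\le R_n\le\frac15\sum_{j=0}^4\operatorname{Re}(\theta\zeta_{nj})+o(1)\le1+o(1).$$
Thus $R_n\to1$. Since $|\zeta_{nj}|\le1+o(1)$, we also get $\zeta_{nj}\to\bar\theta$ for each $j$. By (5), $Sv$ tends to $\bar\theta$ at $0$. Hence $v\in U$, and so $u\in U$. As $|z|\le1$, the function $Tu\in Y$ is a nearest point to $x$.

### Step 3: uniqueness

For $1\le j\le4$ put $A_{nj}=r_n^{-1}\int h_{nj}\,d|\mu|$, a real number in $[0,R_n]$. By Step 2 and (10), $z(t)\to\bar\theta$ as $t\to0$. Hence
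$$\int h_{nj}\,d\mu=r_n\big(\theta A_{nj}+o(1)\big).$$
Applying (8) to the constant sequences $(0,1,0)$ and $(0,0,1)$ gives
$$A_{n1}+iA_{n2}\to\tfrac{1+i}5,\qquad A_{n3}+iA_{n4}\to\tfrac{1+i}5 .$$
So all four numbers $A_{nj}$ tend to $\frac15$. On the other hand, $|\mu|(I_n)\le r_nR_n=r_n(1+o(1))$. Therefore, for large $n$ and each $j\in\{1,2,3,4\}$, there is a point of $I_n\cap\operatorname{supp}\mu$ at which $h_{nj}$ takes a value $s_{nj}\in[\frac16,1]$.

Let $Tu'$, with $u'=(a_n',b_n',c_n')\in U$, be the difference of two nearest points to $x$. By Lemma 3 it vanishes at these four points. The last series in (6) is $O(t)$, hence $O(4^{-n})$ on $I_n$. Thus
$$
\begin{aligned}
a_n'+s_{n1}b_n'&=O(4^{-n}),\\
a_n'+is_{n2}b_n'&=O(4^{-n}),\\
a_n'+s_{n3}c_n'&=O(4^{-n}),\\
a_n'+s_{n4}\big(ic_n'+\eta\,2^{-n}f_n(u')\big)&=O(4^{-n}).
\end{aligned}
$$
Since $|s_{n1}-is_{n2}|\ge\frac16$, the first two relations show that $b_n'$ and $a_n'$ are $O(4^{-n})$. The third gives $c_n'=O(4^{-n})$. The fourth then gives $f_n(u')=O(2^{-n})$.

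Every coordinate of $u'$ occurs infinitely often in the sequence $(f_n(u'))$, which tends to zero. Hence $u'=0$, and $Y$ is a Chebyshev subspace. ∎
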